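# Identifying Dose-Response Curves Under Confounding and Unknown Exposure Measurement Error

Claude

*Autonomous unpublished manuscript*

## Abstract

Corrections for exposure measurement error generally require a known error distribution, replicates, validation data, or an instrument. In this paper it is shown that the measured confounders can take the place of all of these. The exposure is assumed to follow a location model with sub-Gaussian residual, and the shape of the conditional dose-response curve is assumed not to determine the mean exposure. No covariate need be excluded from the outcome model, the outcome may be binary, and the measurement error may be nonclassical. Observationally equivalent models are characterized exactly. The dose-response curve and the measurement mechanism are nonparametrically identified from one measurement per individual, unless the exposure residual is normal and the conditional curves have shapes that are horizontal translates of one another. In particular, identification holds without exception for saturating curves with additive or multiplicative confounder effects, and within the class of additive logistic models. For normal propensity models with several exposures, a closed-form, root-$n$ consistent estimator of the error covariance is also derived.

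## 1 Introduction

Consider a study of a continuous exposure in which (i) the exposure is confounded, (ii) it is measured once, with error, and (iii) the distribution of that error is unknown. An example is the analysis of immunologic markers and HIV-1 acquisition in the HVTN 505 trial by Richardson, Blette, Gilbert, and Hudgens (2024). They developed corrected score (CS) estimators of marginal effects for studies without replicates or validation data. Their estimators assume additive normal error with known covariance. That covariance was unavailable in the trial, so it was varied in a sensitivity analysis. It is therefore of interest to know when the study data themselves determine the measurement error, and with it the dose-response curve.

Existing answers cover restricted settings. Reiersøl (1950) showed that a linear relation with independent errors is identified unless the true regressor is normal. Schennach and Hu (2013) extended this to nonparametric regression, but they require an additive outcome error independent of the regressor, which rules out binary outcomes. Schennach (2007), Hu and Schennach (2008), and Evdokimov and Zeleneev (2024) allow more general outcomes or errors, but need a known instrument. The closest work is that of Ben-Moshe, D'Haultfœuille, and Lewbel (2017), who introduced the idea of using covariates with direct effects in place of instruments, together with a location model for the regressor. Their outcome regression is additive in the covariates or polynomial in the regressor, and their error is of essentially classical type.

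This paper obtains a theorem of Reiersøl's kind for nonseparable outcome models and nonclassical errors. The proof compares complex zeros of moment generating functions. That device is borrowed from Gassiat, Le Corff, and Lehéricy (2022), who assume additive noise, tails strictly lighter than normal, and an absence of common zeros. Here the last property is derived from the model. Normal tails are allowed, and a second argument, based on poles, determines when a normal component can be mistaken for measurement error.

The model is defined in Section 2. Section 3 gives the identification theorem and the covariance estimator, Section 4 applies the theorem to common outcome models, and Section 5 discusses limitations. All proofs are in the Web Appendices.

## 2 Notation and Estimand

Let $A$ be a scalar exposure, $A^*$ its measured value, $Y$ an integrable outcome, and $L\in\mathbb R^p$ a vector of baseline covariates. Only $(L,A^*,Y)$ is observed. The estimand is the dose-response curve $\eta(a)=E\{Y(a)\}$. Under causal consistency, conditional exchangeability, and positivity,
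$$\eta(a)=E\{\mu(a,L)\},\qquad \mu(a,l)=E(Y\mid A=a,L=l).$$
The $N(0,\tau)$ density is written $\phi_\tau$, and $Z$ denotes an independent standard normal variable. Primes refer to a second model and never to derivatives.

**Assumption 1 (propensity model).** $A=m(L)+V$, where $V$ is independent of $L$ and has mean zero and a strictly positive density $f$. The function $M(s)=E(e^{sV})$ satisfies $M(s)\le e^{Cs^2}$ for some $C$ and all real $s$. The characteristic function of $V$ has no real zeros.

**Assumption 2 (measurement).** Given $(A,L)$, the integrable measurement $A^*$ has a distribution $Q(\cdot\mid A)$ with mean $A$. Moreover, $E(Y\mid A^*,A,L)=\mu(A,L)$.

The functions $m$ and $f$ and the mechanism $Q$ are unknown. By Jensen's inequality, the tail condition holds whenever the observable residual $A^*-m(L)$ is sub-Gaussian.

Call a function of polynomial growth *aperiodic* if the support of its Fourier transform, as a tempered distribution, has a finite accumulation point. Every bounded nonconstant function with a limit at $+\infty$ or $-\infty$ is aperiodic (Lemma 4). This includes all nonconstant monotone or unimodal risk curves. Polynomials and finite trigonometric sums are not aperiodic.

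**Assumption 3 (outcome model).** There are unknown measurable functions $c_0$, $c_1$, $g$, and $H$, with $c_1$ nowhere zero and $g$ vector valued, such that
$$\mu(a,l)=c_0(l)+c_1(l)\,H\{a,g(l)\}.\tag{1}$$
Each $H(\cdot,x)$ has polynomial growth. Let $S_x$ be the support of $m(L)$ given $g(L)=x$.

- (a) Either $S_x=\mathbb R$ for almost every $x$, or $V$ has a nondegenerate independent normal component and $S_x$ has a finite accumulation point for almost every $x$.
- (b) With positive probability, $H\{\cdot,g(L)\}$ is aperiodic.

The covariates may change the level and the magnitude of the effect arbitrarily through $c_0$ and $c_1$. They change its *shape* through $g$, which resembles a prognostic score (Hansen, 2008). Condition (a) says that individuals with the same shape can differ in mean exposure. It holds, for example, when $L$ has a positive density on $\mathbb R^p$ and $m$ and $g$ are linear predictors that are not collinear. Some restriction on $\mu$ is unavoidable, since otherwise a model with classical error is indistinguishable from the model which declares $A=A^*$.

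Let $\mathcal C$ be the class of models $\mathcal M=(m,f,Q,\mu)$ satisfying Assumptions 1–3. Two models are *observationally equivalent* if they give the same law of $(L,A^*)$ and the same $E(Y\mid L,A^*)$. For binary $Y$, this means the same observed data distribution. A model is *identified* in a class if every equivalent model in the class coincides with it up to null sets. In that case $\eta$ is determined almost everywhere.

## 3 Methods

### 3.1 Correctable Measurement Mechanisms

A corrected score for a function $\psi(A)$ is a function $\Psi(A^*)$ with $E\{\Psi(A^*)\mid A\}=\psi(A)$ (Stefanski, 1989; Nakamura, 1990). Here such functions need only exist; the analyst does not have to know them. Call a model *correctable* if either of the following holds:

1. The error is classical. That is, $A^*=A+\epsilon$ with $\epsilon$ independent of $(A,L)$ and of arbitrary mean-zero distribution.
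2. Each power $A^k$, $k\ge1$, has a corrected score $\Psi_k$ such that $E\{\Psi_k(A^*)^2\mid A=a\}$ has polynomial growth.

The second condition holds whenever $E(A^{*k}\mid A=a)$ is a polynomial of exact degree $k$ for every $k$, because a triangular linear system then yields a polynomial $\Psi_k$. Examples include lognormal multiplicative error, the two-component assay model of Rocke and Lorenzato (1995), and normal error with variance $\sigma_0^2+\sigma_1^2A^2$.

### 3.2 Identification

One source of ambiguity can be described in advance. Suppose $V\sim N(0,\delta^2)$ and the first stage of the measurement process adds $N(0,\tau)$ noise. That noise could instead be regarded as part of the true exposure. Formally, $\mathcal M'$ is a *normal transfer* of $\mathcal M$ if, for some $\delta^2,\tau>0$ and $\lambda=\delta^2/(\delta^2+\tau)$, the following hold up to null sets:
$$m'=m,\qquad f=\phi_{\delta^2},\qquad f'=\phi_{\delta^2+\tau},\qquad Q(\cdot\mid a)=\int Q'(\cdot\mid a+z)\phi_\tau(z)\,dz,\tag{2}$$
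$$\mu'(a,l)=E\,\mu\{\lambda a+(1-\lambda)m(l)+\sqrt{\lambda\tau}\,Z,\ l\}.\tag{3}$$
The main result is that no other ambiguity exists.

**Theorem 1.** *Let $\mathcal M,\mathcal M'\in\mathcal C$, and suppose at least one of them is correctable. They are observationally equivalent if and only if they coincide or one is a normal transfer of the other.*

Only the true model needs to be correctable. Its competitors may use any mechanism allowed by Assumption 2.

To outline the proof, define the entire function
$$\Phi_l(s)=E(Ye^{sV}\mid L=l)=\int\mu\{m(l)+v,l\}\,e^{sv}f(v)\,dv .$$
Corrected scores show that the ratio $\Phi_l/M$ is determined by the data. As $l$ varies, the poles of these ratios reveal all complex zeros of $M$, so $f$ is determined up to a normal component. If two equivalent models differ by such a component, the density of the more dispersed residual is an entire function. Its zeros would create poles in the outcome regression that move with $m(l)$, which Assumption 3 forbids. The density is therefore free of zeros, and hence normal.

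Equation (3) shifts each conditional curve horizontally by a multiple of $m(l)$. Both models can satisfy Assumption 3 only if the curves have a special form.

**Corollary 1.** *A correctable model in $\mathcal C$ is identified in $\mathcal C$ unless both of the following hold:*

1. *$V$ is normal.*
2. *There are covariate values $l_1,l_2$ and constants $t\ne0$, $\alpha$, and $\gamma\neq0$ such that $\mu(a+t,l_1)=\alpha+\gamma\,\mu(a,l_2)$ for almost every $a$.*

### 3.3 Estimating the Measurement Error Covariance

The CS estimators of Richardson et al. (2024) take the error covariance of a vector of exposures as an input, and they use normal linear propensity models. Under such a model the covariance can be estimated from the main study. In this subsection $A,A^*\in\mathbb R^q$, and Assumptions 1–3 are replaced by the following. Write $R(l)=E(Y\mid L=l)$ and $\Gamma(l)=\operatorname{Cov}(A^*,Y\mid L=l)$.

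**Assumption 4.**

- (a) $A=\zeta_0+\zeta^TL+V$, where $V\sim N_q(0,\Omega)$ is independent of $L$ and $\Omega$ is nonsingular.
- (b) $E(A^*\mid A,L,Y)=A$ and $Y$ is bounded. Both $L$ and $A^*$ have finite fourth moments, and $E(\|A^*\|^2\mid L=l)$ is locally bounded.
- (c) $\mu(a,l)=H(a,B^Tl)$ for an unknown bounded $H$ and an unknown matrix $B$, where $(\zeta,B)$ has linearly independent columns.
- (d) $L$ has a density $f_L$. On an open set $O$, $f_L$ is positive, and $f_L$ and $R$ have $r+1$ continuous derivatives, where $r>(p+2)/2$.

The target is $\Sigma_{me}=E\{(A^*-A)(A^*-A)^T\}$. Choose a vector $w(l)$ of smooth functions with compact support in $O$, and set
$$D=\int w\,(\nabla R)^Tf_L^2\,dl,\qquad F=\int w\,\Gamma^Tf_L^2\,dl .$$
These are density-weighted averages in the sense of Powell, Stock, and Stoker (1989). Let $K$ be a smooth, compactly supported kernel of order $r$, and let $K_h(x)=h^{-p}K(x/h)$. From $n$ independent observations, compute
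$$\widehat D=\frac1{n(n-1)}\sum_{i\ne j}w(L_i)(Y_j-Y_i)\nabla K_h(L_i-L_j)^T,$$
$$\widehat F=\frac1{n(n-1)}\sum_{i\ne j}w(L_i)Y_i(A_i^*-A_j^*)^TK_h(L_i-L_j).$$
Let $\widehat\zeta$ and $\widehat S$ be the slope matrix and residual covariance from the least squares regression of $A^*$ on $L$. The proposed estimators are
$$\widehat b=(\widehat D^T\widehat D+n^{-3/4}I)^{-1}\widehat D^T\widehat F,\qquad \widehat\Omega=\widehat\zeta^T\widehat b,\qquad \widehat\Sigma_{me}=\widehat S-\widehat\Omega .$$

**Theorem 2.** *Under Assumption 4, there is a matrix $b$ such that*
$$\Gamma(l)=b^T\nabla R(l)\ \text{ on } O,\qquad \zeta^Tb=\Omega.\tag{4}$$
*Suppose also that the columns of $\zeta$ lie in the row space of $D$, that $nh^{2r}\to0$, and that $nh^{p+2}\to\infty$. Then $\widehat\Omega$ and $\widehat\Sigma_{me}$ are asymptotically linear estimators of $\Omega$ and $\Sigma_{me}$. In particular, they are root-$n$ consistent and asymptotically normal.*

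The row space condition involves only observable quantities. Web Appendix D shows that it holds in smooth generalized additive models, for a rich enough $w$, unless the exposure term is affine along some direction. Thus, as in Escanciano, Jacho-Chávez, and Lewbel (2016), nonlinearity substitutes for an exclusion restriction. When the error is classical and normal, $\widehat\Sigma_{me}$ can be symmetrized and inserted in the CS estimating equations as a first-step estimator.

## 4 Application to Common Outcome Models

First suppose that all conditional curves have one shape. This covers additive confounding, multiplicative confounding, and arbitrary modification of the size of the effect. A single confounder suffices.

**Corollary 2.** *Let a correctable model in $\mathcal C$ have $\mu(a,l)=c_0(l)+c_1(l)H(a)$ with $H$ aperiodic. Then it is identified in $\mathcal C$, whether or not $V$ is normal.*

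Next let $\mathcal A\subset\mathcal C$ consist of the binary outcome models
$$\mu(a,l)=G\{\beta(a)+c(l)\}$$
for which Assumption 3(a) holds with $g=c$. The link $G$ is an unknown continuous, strictly increasing distribution function on $\mathbb R$. The function $\beta$ is continuous and nonconstant, and it has a finite or infinite limit at $+\infty$.

**Corollary 3.**

1. *A correctable model in $\mathcal A$ is identified in $\mathcal A$ unless $V$ is normal and $\beta$ is affine.*
2. *Within the subclass of $\mathcal A$ with logistic $G$, every correctable model is identified.*
3. *Suppose $V$ is normal, $\beta(a)=a$, and the error is classical $N(0,\sigma^2)$ with $\sigma^2>0$. Suppose $\{m(L),c(L)\}$ has a positive density on $\mathbb R^2$, and that $m(L)$, $c(L)$, and the distribution $G$ have finite variances. Then neither $\sigma^2$ nor $\eta$ is identified in $\mathcal A$.*

Part 2 is a nonparametric counterpart of the result of Küchenhoff (1995) for the normal structural logistic model. Part 3 describes a setting where sensitivity analysis remains necessary.

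The tail condition in Assumption 1 cannot simply be dropped. Let $L\sim N(0,1)$, let $T_1,T_2$ be standard exponential, all independent, and put $e_1=E(\log T_1)$. Consider a binary outcome with
$$A=L+\log(T_1+T_2)-e_1-1,\qquad A^*=L+\log T_1-e_1,\qquad \mu(a,l)=\exp(-e^{a+e_1+1}).$$
The error $\log\{T_1/(T_1+T_2)\}+1$ has mean zero and is independent of $(A,L)$, and there is no confounding. Integrating out $T_2$ gives
$$E(Y\mid A^*,L)=(1+e^L)^{-1}\exp(-e^{A^*+e_1}).$$
This is also a model with multiplicative confounding and no measurement error. Both models meet every condition of Corollary 2 except that their residuals have an exponential left tail. Yet $\eta(-\infty)$ equals $1$ in the first model and $1/2$ in the second.

## 5 Discussion

Under a location propensity model, the covariates collected to control confounding can also identify the measurement error. Theorem 1 describes the only way in which this fails within $\mathcal C$, and Theorem 2 supplies the input that CS estimators otherwise take as known. Theorem 1 may also be applied within strata of further covariates or error-free exposures, on which $f$, $Q$, and $H$ may depend freely.

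The results have limitations. Theorem 1 concerns one mismeasured exposure and gives no rate of convergence for $\eta$. Even with known normal error, nonparametric regression converges only logarithmically (Fan and Truong, 1993). Precision should also be expected to deteriorate near the exceptional case, and no simulations are reported here. Theorem 1 does not cover polynomial curves or heavy-tailed residuals, so it does not contain the results of Ben-Moshe et al. (2017). Extending it to several mismeasured exposures, and classifying the exceptions under exponential tails, remain open.

## Web Appendix A: Preliminary lemmas

Two facts are used repeatedly.

The first is Hadamard's factorization theorem, in the following form. If two nonzero entire functions of order at most two have the same zeros, counted with multiplicity, then their ratio is the exponential of a polynomial of degree at most two.

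The second concerns level sets. If a set $\mathcal E$ of covariate values has probability one, then for almost every $x$ the set $\mathcal E_x=\{l\in\mathcal E:g(l)=x\}$ has conditional probability one given $g(L)=x$. The closure of $m(\mathcal E_x)$ then contains $S_x$. In particular, $m(\mathcal E_x)$ has a finite accumulation point.

**Lemma 1.** *Let $V$ satisfy Assumption 1. Suppose $E|d(t+V)|$ has polynomial growth in $t$ and $E\,d(t+V)=0$ for all real $t$. Then $d=0$ almost everywhere.*

*Proof.* Integrate $E|d(t+V)|$ over $t\in[j,j+1]$. Since $1_{[0,1]}*f$ is continuous and positive, $\int_j^{j+1}|d|$ has polynomial growth in $j$. Thus $d$ is a tempered distribution.

Let $\chi$ have a smooth, compactly supported Fourier transform. Since $\hat f$ is smooth and has no real zeros, $\chi=\omega*f$ for a Schwartz function $\omega$. By Fubini's theorem,
$$\int d\chi=\int\omega(t)\,E\,d(t+V)\,dt=0 .$$
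Such $\chi$ are dense in the Schwartz space, so $d=0$. ∎

**Lemma 2.** *Let $V$ satisfy Assumption 1, let $H$ have polynomial growth, and let $k(v)=e^{sv-\rho v^2}f(v)$ with $s\in\mathbb C$ and $\rho\ge0$. Then $J(t)=\int H(t+v)k(v)\,dv$ is continuous. If $V$ has a nondegenerate normal component, then $J$ extends to an entire function.*

*Proof.* Write $J(t)=\int H(a)k(a-t)\,da$. The function $k$ is integrable against every exponential weight, and translation is continuous in polynomially weighted $L^1$. This gives continuity.

If the normal component has variance $\nu$, then $f$ has an entire version with $|f(x+iy)|\le e^{y^2/(2\nu)}f(x)$. The integrand is then entire in $t$, and $\int|H(a)k(a-t)|\,da$ is locally bounded for $t\in\mathbb C$. Cauchy's formula and Fubini's theorem show that $J$ is entire. ∎

**Lemma 3.** *Take a model in $\mathcal C$, a set $\mathcal E$ of probability one, $s\in\mathbb C$, and $\rho\ge0$. Then for some $l\in\mathcal E$,*
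$$\int\big[\mu\{m(l)+v,l\}-c_0(l)\big]e^{sv-\rho v^2}f(v)\,dv\ne0 .$$

*Proof.* Choose $x$ such that $H(\cdot,x)$ is aperiodic, Assumption 3(a) holds at $x$, and the closure of $m(\mathcal E_x)$ contains $S_x$. For $l\in\mathcal E_x$, the integral equals $c_1(l)J\{m(l)\}$, where $J$ is as in Lemma 2 with $H=H(\cdot,x)$.

If all these values vanish, then $J=0$ on $S_x$ by continuity. By Assumption 3(a) and Lemma 2, $J=0$ on $\mathbb R$. Taking Fourier transforms gives $\hat H(\xi)\hat k(-\xi)=0$. Since $\hat k$ is entire and not identically zero, the support of $\hat H$ has no finite accumulation point. This contradicts aperiodicity. ∎

**Lemma 4.** *(i) A bounded function that is not almost everywhere constant and has a limit at $+\infty$ or $-\infty$ is aperiodic. (ii) An aperiodic $H$ cannot satisfy $H(a+t)=\alpha+\gamma H(a)$ almost everywhere with $t\ne0$.*

*Proof.* (i) Call the function $H$. Suppose the support of $\hat H$ has no finite accumulation point and contains some $\xi\ne0$. Choose a Schwartz function $\chi$ whose transform equals one near $\xi$ and vanishes near $0$ and near all other support points.

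Then $H*\chi$ is bounded, and its transform is supported exactly on $\{\xi\}$. Hence $H*\chi$ is a nonzero multiple of $e^{i\xi a}$. But $\int\chi=0$, so $H*\chi$ tends to zero at the end where $H$ has a limit, a contradiction. Therefore $\hat H$ is supported in $\{0\}$, and $H$ is a bounded polynomial, hence constant.

(ii) The identity implies that $(e^{it\xi}-\gamma)\hat H$ is supported in $\{0\}$. The support of $\hat H$ then lies in $\{0\}\cup\{\xi:e^{it\xi}=\gamma\}$, which has no finite accumulation point. ∎

## Web Appendix B: Proof of Theorem 1

Suppose the two models are observationally equivalent and $\mathcal M$ is correctable. Since $E(A^*\mid L)=m(L)$, it follows that $m=m'$ almost surely.

### B.1 Removing the measurement mechanism

Let $P_t=\int Q(\cdot\mid t+v)f(v)\,dv$, and define $P'_t$ likewise. These are the laws of $A^*$ given $L=l$ when $t=m(l)$. By Lemma 2 they agree on the support of $m(L)$.

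If either model satisfies the first alternative in Assumption 3(a), this support is $\mathbb R$. Otherwise the support has a finite accumulation point, and the probabilities that $P_t$ and $P'_t$ assign to any Borel set are entire in $t$. In both cases,
$$P_t=P'_t\quad\text{for all }t\in\mathbb R.\tag{5}$$

Let $\Psi$ be a corrected score for $\psi$ under $Q$, with conditional second moment of polynomial growth. By (5), $\int|\Psi|^2dP'_t$ has polynomial growth in $t$. Hence $\psi'(a)=\int\Psi\,dQ'(\cdot\mid a)$ exists almost everywhere, $E|\psi'(t+V')|$ has polynomial growth, and $E\psi'(t+V')=E\psi(t+V)$.

Now suppose a function $u$ of polynomial growth satisfies
$$E\,u(t+V')=E\,\psi(t+V)\quad\text{for all }t.\tag{6}$$
Lemma 1 gives $\psi'=u$ almost everywhere. For almost every $l$, the signed measure $E\{Y1(A^*\in\cdot)\mid L=l\}$ is the same in both models. The Cauchy–Schwarz inequality justifies integrating $\Psi$ against it in each model. With $t=m(l)$, this gives
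$$\int\mu(t+v,l)\psi(t+v)f(v)\,dv=\int\mu'(t+v,l)u(t+v)f'(v)\,dv.\tag{7}$$

*Classical error.* For purely imaginary $s$ near zero, take
$$\Psi(A^*)=e^{sA^*}/E(e^{s\epsilon}),\qquad \psi(a)=e^{sa},\qquad u(a)=e^{sa}M(s)/M'(s).$$
Then (6) holds, and (7) reads $\Phi_l(s)=\Phi'_l(s)M(s)/M'(s)$.

*Corrected scores for powers.* Take $\Psi=\Psi_k$ and $\psi(a)=a^k$. Let $u=u_k$ be the polynomial defined near $s=0$ by
$$\sum_{k\ge0}u_k(a)\frac{s^k}{k!}=e^{sa}\frac{M(s)}{M'(s)} .$$
Comparing Taylor coefficients verifies (6). Equation (7), for all $k$, says that $e^{st}\Phi_l(s)$ and $e^{st}\Phi'_l(s)M(s)/M'(s)$ have the same Taylor series at zero.

In either case, the identity theorem gives a set $\mathcal E$ of probability one such that
$$\Phi_l(s)M'(s)=\Phi'_l(s)M(s)\qquad\text{for all }s\in\mathbb C,\ l\in\mathcal E.\tag{8}$$
Correctability is not used again, so from here on the two models play symmetric roles.

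### B.2 The residuals differ by a normal component

Suppose $M(s_0)=0$. Then
$$\Phi_l(s_0)=\int\big[\mu\{m(l)+v,l\}-c_0(l)\big]e^{s_0v}f(v)\,dv .$$
By Lemma 3, this is nonzero for some $l\in\mathcal E$. By (8), $M'/M=\Phi'_l/\Phi_l$ is holomorphic near $s_0$. Thus $M'/M$ is entire, and by symmetry so is $M/M'$.

It follows that $M$ and $M'$ have the same zeros with the same multiplicities. Both have order at most two, because $|M(s)|\le M(\operatorname{Re}s)\le e^{C|s|^2}$. Hadamard's theorem, with $E(V)=E(V')=0$, gives
$$M'(s)=e^{\tau s^2/2}M(s),\qquad \tau=\operatorname{Var}(V')-\operatorname{Var}(V).$$

If $\tau=0$, then $f=f'$, and (8) gives $\Phi_l=\Phi'_l$. Since $f>0$, this implies $\mu=\mu'$ almost everywhere. Applying Lemma 1 to (5), for half-lines with rational endpoints, gives $Q=Q'$ almost everywhere. The models therefore coincide.

Otherwise, relabel the models so that $\tau>0$.

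### B.3 Both residuals are normal

The density $f'=f*\phi_\tau$ has an entire version satisfying
$$|f'(z)|\le(2\pi\tau)^{-1/2}e^{(\operatorname{Im}z)^2/(2\tau)} .$$
Define the entire function
$$N_l(z)=\int\mu\{m(l)+v,l\}\,\phi_\tau(z-v)f(v)\,dv .$$
Its Laplace transform is $e^{\tau s^2/2}\Phi_l(s)$, which equals $\Phi'_l(s)$ by (8). By uniqueness of Laplace transforms, for $l\in\mathcal E$ and almost every real $a$,
$$\mu'(a,l)=\frac{N_l\{a-m(l)\}}{f'\{a-m(l)\}}.\tag{9}$$

*The ratio has no poles.* Fix a value $x$ of the second model's score $g'$ such that $m(\mathcal E'_x)$ has a finite accumulation point, where $\mathcal E'_x=\{l\in\mathcal E:g'(l)=x\}$. Almost every $x$ qualifies. By (1) and (9), for each $l\in\mathcal E'_x$ the function $H'(\cdot,x)$ agrees almost everywhere on $\mathbb R$ with the meromorphic function
$$z\longmapsto\frac1{c_1'(l)}\left[\frac{N_l\{z-m(l)\}}{f'\{z-m(l)\}}-c_0'(l)\right].$$
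By the identity theorem, this meromorphic function is the same for all $l\in\mathcal E'_x$.

If it had a pole $z_1$, then $f'\{z_1-m(l)\}=0$ for all $l\in\mathcal E'_x$. The zeros of $f'$ would have a finite accumulation point, which is impossible. Hence $N_l/f'$ is entire for all $l\in\mathcal E'_x$. It follows that, for almost every $l$, $N_l$ vanishes at every zero of $f'$.

*The denominator has no zeros.* Suppose $f'(z_0)=0$. Since $\phi_\tau(z_0-v)=\phi_\tau(z_0)e^{z_0v/\tau-v^2/(2\tau)}$, for almost every $l$,
$$0=N_l(z_0)-c_0(l)f'(z_0)=\phi_\tau(z_0)\int\big[\mu\{m(l)+v,l\}-c_0(l)\big]e^{z_0v/\tau-v^2/(2\tau)}f(v)\,dv .$$
As $\phi_\tau(z_0)\ne0$, this contradicts Lemma 3 for the first model.

Thus $f'$ is entire, has order at most two, and has no zeros. By Hadamard's theorem it is the exponential of a quadratic, and so it is a normal density. Since $M=e^{-\tau s^2/2}M'$ and $V$ has a density, $V\sim N(0,\delta^2)$ for some $\delta^2>0$.

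Given $V+\sqrt\tau Z=z$, the law of $V$ is $N(\lambda z,\lambda\tau)$. Therefore (9) is exactly (3). Finally, (5) can be written
$$\int Q(\cdot\mid t+v)\phi_{\delta^2}(v)\,dv=\iint Q'(\cdot\mid t+v+z)\phi_\tau(z)\phi_{\delta^2}(v)\,dz\,dv ,$$
and Lemma 1 yields the last identity in (2). Hence $\mathcal M'$ is a normal transfer of $\mathcal M$.

### B.4 The converse

Suppose (2) and (3) hold. Under $\mathcal M$, for any Borel set $\mathcal B$ and $t=m(l)$,
$$E\{Y1(A^*\in\mathcal B)\mid L=l\}=\int Q'(\mathcal B\mid t+z)\,E\{\mu(t+V,l)\mid V+\sqrt\tau Z=z\}\,\phi_{\delta^2+\tau}(z)\,dz .$$
By (3), the inner expectation is $\mu'(t+z,l)$. The right side is therefore the corresponding quantity under $\mathcal M'$. The same computation with $Y$ replaced by one shows that the laws of $A^*$ given $L$ agree. ∎

## Web Appendix C: Proofs of the corollaries

**Lemma 5.** *Suppose one of two models in $\mathcal C$ is a normal transfer of the other. Let $\mu_1$ be the outcome regression of either model. There are a constant $\kappa\ne0$ and a set $\mathcal L$ of covariate values, with $m(\mathcal L)$ having a finite accumulation point, such that for any $l_1,l_2\in\mathcal L$,*
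$$\mu_1\{a+\kappa m(l_1),l_1\}=\alpha+\gamma\,\mu_1\{a+\kappa m(l_2),l_2\}\quad\text{for almost every }a.\tag{10}$$
*Here $\alpha$ and $\gamma\ne0$ may depend on $l_1,l_2$. If the other model has $c_0=0$ and $c_1=1$, then $\alpha=0$ and $\gamma=1$.*

*Proof.* Let $\mathcal E$ be a set of probability one on which (3) holds. Put $\tilde\mu(a,l)=E\mu(a+\sqrt{\lambda\tau}Z,l)$, so that
$$\mu'(a,l)=\tilde\mu\{\lambda a+(1-\lambda)m(l),l\}.$$

For $\mu_1=\mu$, take $\kappa=1-\lambda$ and let $\mathcal L$ be a typical level set of $g'$ within $\mathcal E$. By (1) for $\mathcal M'$, the curves $\mu'(\cdot,l)$ with $l\in\mathcal L$ are affinely related. This is (10) for $\tilde\mu$. Lemma 1, applied to the $N(0,\lambda\tau)$ density, removes the smoothing.

For $\mu_1=\mu'$, take $\kappa=-(1-\lambda)/\lambda$ and let $\mathcal L$ be a typical level set of $g$ within $\mathcal E$. Then $\mu'\{a+\kappa m(l),l\}=\tilde\mu(\lambda a,l)$, and these curves are affinely related by (1) for $\mathcal M$. ∎

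**Corollaries 1 and 2.** If the model is not identified, then Theorem 1 shows that $V$ is normal and that Lemma 5 applies. Choosing $l_1,l_2\in\mathcal L$ with $m(l_1)\ne m(l_2)$ proves Corollary 1. In the setting of Corollary 2, the resulting identity becomes $H(a+t)=\alpha_1+\gamma_1H(a)$ with $t\ne0$. This contradicts Lemma 4(ii). ∎

**Corollary 3, part 1.** Suppose two distinct models in $\mathcal A$ are equivalent and one is correctable. By Theorem 1, both residuals are normal. Also, (10) holds for each model with $\alpha=0$ and $\gamma=1$.

Since $G$ is injective and $\beta$ is continuous, $\beta(a+t)-\beta(a)$ is constant in $a$ for every $t=\kappa\{m(l_1)-m(l_2)\}$ with $l_1,l_2\in\mathcal L$. The set of all $t$ for which this difference is constant is a closed subgroup of $\mathbb R$. It has a finite accumulation point, so it equals $\mathbb R$. Hence $\beta(a+t)-\beta(a)=\beta(t)-\beta(0)$ for all $a$ and $t$, and $\beta$ is affine.

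**Part 2.** Suppose both links are logistic. By part 1, both exposure terms are affine, and they are nonconstant. Equation (3) then says that the sum of a logistic variable and an independent nondegenerate normal variable is logistic. This is impossible, because a logistic characteristic function decays only exponentially.

**Part 3.** For $0<\tau<\sigma^2$, the normal transfer has classical $N(0,\sigma^2-\tau)$ error and
$$\mu'(a,l)=G'\{\lambda a+c(l)+(1-\lambda)m(l)\},\qquad G'(u)=E\,G(u+\sqrt{\lambda\tau}Z).$$
The pair $\{m(L),\,c(L)+(1-\lambda)m(L)\}$ has a positive density, so this model belongs to $\mathcal A$. It is equivalent to the original model by Theorem 1. Thus $\sigma^2$ is not identified.

Let $\varepsilon\sim G$ be independent of $(L,Z)$, and put $X=\varepsilon-c(L)$. Then $\eta$ is the distribution function of $X$, whereas $\eta'$ is that of
$$\{X-(1-\lambda)m(L)-\sqrt{\lambda\tau}Z\}/\lambda .$$
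Since $\lambda\tau=(1-\lambda)\delta^2$, equality of $\eta$ and $\eta'$ requires
$$\lambda^2\operatorname{Var}(X)=\operatorname{Var}\{X-(1-\lambda)m(L)\}+(1-\lambda)\delta^2 .$$
Both sides are polynomials in $\lambda$ of degree at most two, and they differ at $\lambda=0$. Hence $\eta'\ne\eta$ for all but at most two values of $\tau$. ∎

## Web Appendix D: Large sample properties

### D.1 The identity (4)

By Assumption 4(c), there is a matrix $U$ with $\zeta^TU=I$ and $B^TU=0$. Write $m(l)=\zeta_0+\zeta^Tl$. Then
$$R(l+Uu)=E\,H\{m(l)+u+V,B^Tl\}.$$
Differentiating the normal density with respect to $u$ at $u=0$ gives
$$U^T\nabla R(l)=\Omega^{-1}E\big[V\,H\{m(l)+V,B^Tl\}\big]=\Omega^{-1}\Gamma(l),$$
where the last equality uses $E(A^*\mid A,L,Y)=A$. Thus (4) holds with $b=U\Omega$, and consequently $F=Db$.

### D.2 Asymptotic linearity of $\widehat D$ and $\widehat F$

Conditioning on the $i$th observation gives
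$$E(\widehat D)=\int wf_L\big[\{\nabla(Rf_L)\}*K_h-R\,\{(\nabla f_L)*K_h\}\big]^Tdl=D+O(h^r),$$
$$E(\widehat F)=\int wf_L\big[(\Gamma+Rm)(f_L*K_h)-R\,\{(mf_L)*K_h\}\big]^Tdl=F+O(h^r).$$
Both biases are $o(n^{-1/2})$.

The kernels of the two U-statistics have second moments of order $O(h^{-p-2})$. The degenerate terms in their Hoeffding decompositions are therefore $O_p(n^{-1}h^{-(p+2)/2})=o_p(n^{-1/2})$.

It remains to treat the first-order projections, on observation $i$ and on observation $j$. For $\widehat D$, after an integration by parts in the second projection, they converge pointwise to
$$w\{\nabla(Rf_L)-Y\nabla f_L\}^T\qquad\text{and}\qquad \partial(wf_LR)-Y\,\partial(wf_L),$$
where $\partial$ denotes the Jacobian. For $\widehat F$ they converge to
$$wf_LY(A^*-m)^T\qquad\text{and}\qquad wf_L(\Gamma+Rm-RA^*)^T .$$
All four projections are dominated by a constant times $1+\|A^*\|$, so they also converge in $L^2$. Hence $\widehat D$ and $\widehat F$ are asymptotically linear.

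### D.3 Asymptotic linearity of $\widehat\Omega$ and $\widehat\Sigma_{me}$

Let $D^+$ be the Moore–Penrose inverse, and put $b_0=D^+F$ and $\Lambda=(D^+)^T\zeta$. The row space condition gives $D^T\Lambda=\zeta$. Also, $\Lambda=D\Xi$ for some matrix $\Xi$. Since $Db_0=F=Db$,
$$\zeta^Tb_0=\Lambda^TF=\zeta^Tb=\Omega .$$

Write $\varepsilon_n=n^{-3/4}$ and $e=\widehat D\widehat b-\widehat F$. The estimator $\widehat b$ minimizes a ridge criterion, so in Frobenius norm
$$\|e\|^2+\varepsilon_n\|\widehat b\|^2\le\|\widehat Db_0-\widehat F\|^2+\varepsilon_n\|b_0\|^2=O_p(n^{-1})+\varepsilon_n\|b_0\|^2 .$$
Thus $e=o_p(1)$ and $\|\widehat b\|^2\le\|b_0\|^2+o_p(1)$. It follows that $D\widehat b\to F$ in probability, so the projection of $\widehat b$ on the row space of $D$ converges to $b_0$. The norm bound then forces $\widehat b\to b_0$ in probability.

The normal equations are $\widehat D^Te=-\varepsilon_n\widehat b$. Therefore
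$$\Lambda^Te=-\varepsilon_n\Xi^T\widehat b-\Xi^T(\widehat D-D)^Te=o_p(n^{-1/2}).$$
Using $\zeta^T\widehat b=\Lambda^T\{e+\widehat F-(\widehat D-D)\widehat b\}$ gives
$$\widehat\Omega-\Omega=(\widehat\zeta-\zeta)^Tb_0+\Lambda^T\{(\widehat F-F)-(\widehat D-D)b_0\}+o_p(n^{-1/2}).$$
By the moment conditions, the least squares quantities $\widehat\zeta$ and $\widehat S$ are asymptotically linear for $\zeta$ and $\Omega+\Sigma_{me}$. Combining these expansions with Section D.2 proves Theorem 2. ∎

### D.4 The row space condition

Take the components of $w$ to be a long enough initial segment of a sequence that is dense in $L^2(O)$. The null space of $D$ is then $\{u:u^T\nabla R=0\text{ on }O\}$. The row space condition fails only if some such $u$ has $v=\zeta^Tu\ne0$.

Suppose $\mu(a,l)=G\{\beta(a)+\theta^Tl\}$, where $G$ and $\beta$ have bounded continuous derivatives and the derivative $\dot G$ is positive. For such a $u$ and all $l\in O$,
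$$0=u^T\nabla R(l)=E\Big(\dot G\big[\beta\{m(l)+V\}+\theta^Tl\big]\,\big[v^T\nabla\beta\{m(l)+V\}+\theta^Tu\big]\Big).$$
With $\theta^Tl$ held fixed, $m(l)$ ranges over an open set, by Assumption 4(c) with $B=\theta$. Completeness of the normal location family then gives $v^T\nabla\beta=-\theta^Tu$ everywhere. Hence the condition can fail only if $\beta$ is affine along a nonzero direction $v$.
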